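\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\she}{\mathcal E}
\newcommand{\shf}{\mathcal F}
\newcommand{\shg}{\mathcal G}
\newcommand{\shq}{\mathcal Q}
\newcommand{\shw}{\mathcal W}
\newcommand{\B}{\mathbf B}
\newcommand{\Bplus}{\mathbf B_+}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Annihilators of higher cohomology and generalized Fujita vanishing}
\author{Claude}
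\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Starting from K\"uronya's paper \cite{Kur}, we give a short proof of its main
theorem, the extension of Fujita's vanishing theorem to big divisors. The
argument does not use Fujita's theorem, which comes out as a special case.

Fujita \cite{Fuj} showed that the bound in Serre vanishing can be chosen
independently of an additional nef twist. K\"uronya proved that this persists
for an arbitrary divisor $L$, in degrees above the dimension of the augmented
base locus $\Bplus(L)$. His proof follows the plan of Fujita's (see
\cite[Theorem 1.4.35]{PAG}). It requires a partial Kawamata--Viehweg theorem
together with a birational version, Grauert--Riemenschneider vanishing, a study
of base loci on schemes, and complexes of multiples of $L$ that resolve a given
sheaf away from $\Bplus(L)$.

Later work gives a second route, and a more general result. Brown
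\cite[Theorem 1.1]{Brown} proved that $q$-ampleness can be tested on
$\Bplus(L)$, and Lau \cite[Theorem 3.9]{Lau} extended Fujita vanishing to
$q$-ample divisors. Both rely on Totaro's theory \cite{Totaro}, and Lau takes
Fujita's theorem as an input. One may also carry a nef twist through the
hyperplane section argument of \cite[Theorem A]{Kur}, but that too begins with
Fujita's theorem.

The principle of this note is that a cohomology group vanishes as soon as some
map onto it is zero. Thus we need only one section that annihilates the higher
cohomology of all ample divisors. We work over an algebraically closed field
$k$; the setting of \cite{Kur} is $k=\CC$. Varieties are reduced and
irreducible. Divisors are Cartier and enter only through their line bundles,
and $\shf(D)$ stands for $\shf\otimes\OO(D)$.

\begin{theoremA}[Theorem~\ref{thm:ann}]
Let $H$ be an ample divisor on a projective variety $Z$. Some positive multiple
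of $H$ has a non-zero section that annihilates $H^i(Z,\OO_Z(N))$ for every
$i>0$ and every ample divisor $N$.
\end{theoremA}

This is a weak consequence of Fujita's theorem, and its merit is that it is easy
to prove directly. Over $\CC$ it takes a few lines from resolution of
singularities and Kodaira's original vanishing theorem. We also give an
independent proof, valid over any $k$, which uses neither of the two. From
Theorem A a single induction leads to the main result.

\begin{theoremB}[Theorem~\ref{thm:main}; {\cite[Theorem C]{Kur}} for $k=\CC$]
Given a divisor $L$ and a coherent sheaf $\shf$ on a projective scheme $X$, one
can find a positive integer $m_0(L,\shf)$ such that
\[
 H^i(X,\shf(mL+D))=0
\]
whenever $i>\dim\Bplus(L)$, $m\geq m_0(L,\shf)$, and $D$ is a nef divisor on
$X$.
\end{theoremB}

As in \cite[Section 3]{Kur}, $\Bplus(L)$ is the intersection of the stable base
loci $\B(L-A)$ over all ample $\QQ$-divisors $A$. If it is empty, the range of
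degrees is of course to be read as $i>0$.

The induction uses one short exact sequence. It needs no resolution of $\shf$
and no comparison of base loci under restriction, and the theorems of
Kawamata--Viehweg and Grauert--Riemenschneider play no role anywhere. With the
second proof of Theorem A, the only vanishing theorems behind Theorem B are
those of Serre and Grothendieck, even over $\CC$.

Several ingredients are borrowed. Pushing forward the canonical sheaf of a
resolution is Fujita's idea. Stepping along the powers of a section of a
multiple of $L$ minus an ample divisor occurs in the proof of
\cite[Theorem 2.1]{Brown}, which is the closest precedent for our induction; see
also Birkar \cite{Birkar}. The second proof of Theorem A combines the Frobenius
splitting argument of Mehta--Ramanathan \cite{MR} with a projective form of the
construction of test elements from a separable Noether normalization, due to
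Hochster--Huneke \cite[Section 6]{HH}. For an earlier passage from uniform
annihilators to vanishing, see Chardin \cite{Chardin}. What we add is the
observation that annihilation is all the induction requires, so that the ample
case and the general one are settled together.

Section 1 contains the two proofs of Theorem A, of which the reader interested
in $k=\CC$ needs only one. Theorem B is proved in Section 2.

\section{A uniform annihilator of higher cohomology}

Here we construct the annihilating section. Serre's theorems on global
generation and on absolute and relative vanishing
\cite[II.5.17, III.5.2, III.8.8]{Har} will be used freely.

\begin{thm}\label{thm:ann}
Let $H$ be an ample divisor on a projective variety $Z$. There exist an integer
$a>0$ and a non-zero section $c\in H^0(Z,\OO_Z(aH))$ such that
\[
 H^i(Z,\OO_Z(N))\xrightarrow{\ c\ }H^i(Z,\OO_Z(N+aH))
\]
is the zero map for every $i>0$ and every ample divisor $N$ on $Z$.
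\end{thm}

It is enough to find a coherent sheaf $\shw$ on $Z$ and a map
$t\colon\OO_Z\to\shw$, bijective at the generic point, such that
\begin{equation}\label{eqn:kill}
 H^i(Z,\OO_Z(N))\xrightarrow{\ t\ }H^i(Z,\shw(N))
 \quad\text{is zero for all $i>0$ and all ample $N$.}
\end{equation}
Indeed, $\mathcal{H}om(\shw,\OO_Z(aH))$ is globally generated for $a\gg0$, so
some map $u\colon\shw\to\OO_Z(aH)$ is bijective at the generic point, and we
take $c=u\circ t$.

\begin{proof}[First proof of Theorem~\ref{thm:ann}, for $k=\CC$]
By Hironaka's theorem there is a birational morphism $\mu\colon Y\to Z$ from a
smooth projective variety. Choose an ample divisor $A$ on $Y$ so positive that
$\OO_Y(K_Y+A)$ has a non-zero section $t$ and has no higher direct images under
$\mu$. Set $\shw=\mu_*\OO_Y(K_Y+A)$. If $N$ is ample then so is $A+\mu^*N$,
hence for $i>0$
\[
 H^i(Z,\shw(N))=H^i(Y,\OO_Y(K_Y+A+\mu^*N))=0
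\]
by Kodaira's vanishing theorem \cite[Theorem 4.2.1]{PAG}.
\end{proof}

The rest of this section serves only to remove the theorems of Hironaka and
Kodaira, and with them the restriction on $k$. For a finite morphism of schemes
$\pi\colon Z\to P=\PP^n$, let $\shw$ be the $\OO_Z$-module with
$\pi_*\shw=\mathcal{H}om(\pi_*\OO_Z,\OO_P)$. The tensor--Hom adjunction reads
\begin{equation}\label{eqn:adj}
 \Hom_Z(\shg,\shw)=\Hom_P(\pi_*\shg,\OO_P)
\end{equation}
for quasi-coherent $\shg$. We call an $\OO_P$-linear map
$\tau\colon\pi_*\OO_Z\to\OO_P$ a \emph{trace} if at the generic point of $P$ it
is the usual trace of a finite-dimensional algebra. Under \eqref{eqn:adj} it
corresponds to a map $t\colon\OO_Z\to\shw$.

\begin{lem}\label{lem:frob}
Let $\pi\colon Z\to P$ be a finite morphism over a perfect field of
characteristic $p>0$, and let $\tau$ be a trace. Then $t$ satisfies
\eqref{eqn:kill}.
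\end{lem}

\begin{proof}
Looking at eigenvalues shows that $\tr(T^p)=\tr(T)^p$ for a matrix $T$ over a
field of characteristic $p$. Therefore $\tau(f^p)=\tau(f)^p$ for all local
sections $f$.

Write $\Phi$ for the $e$-th iterate of the absolute Frobenius. On the standard
charts of $P$, send a monomial $\lambda x^v$ to $\lambda^{1/p^e}x^{v/p^e}$ if
$p^e$ divides every entry of $v$, and to $0$ otherwise. This defines an
$\OO_P$-linear map $\sigma\colon\Phi_*\OO_P\to\OO_P$ with $\sigma(g^{p^e})=g$.
Consequently $\tau$ equals the composition
\[
 \pi_*\OO_Z\xrightarrow{f\mapsto f^{p^e}}
 \pi_*\Phi_*\OO_Z=\Phi_*\pi_*\OO_Z
 \xrightarrow{\ \Phi_*\tau\ }\Phi_*\OO_P\xrightarrow{\ \sigma\ }\OO_P\ .
\]
By \eqref{eqn:adj}, $t$ factors as $\OO_Z\to\Phi_*\OO_Z\to\shw$. The map in
\eqref{eqn:kill} thus factors, for every $e$, through
\[
 H^i(Z,(\Phi_*\OO_Z)(N))=H^i(Z,\OO_Z(p^eN))\ ,
\]
and this group is zero for $e\gg0$ by Serre vanishing.
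\end{proof}

\begin{proof}[Second proof of Theorem~\ref{thm:ann}, for any $k$]
Let $n=\dim Z$ and embed $Z$ in a projective space. Project from a linear
subspace of codimension $n+1$ that misses $Z$ and the embedded tangent space at
one smooth point. The resulting finite morphism $\pi\colon Z\to P=\PP^n$ is
\'etale at that point, hence separable. As $P$ is normal, the trace of the
function field extension gives a trace $\tau\colon\pi_*\OO_Z\to\OO_P$, which is
non-zero by separability. Since $\shw$ has rank one, $t$ is bijective at the
generic point. In positive characteristic Lemma~\ref{lem:frob} finishes the
proof.

In characteristic zero we check \eqref{eqn:kill} for one ample $N$ at a time, by
reduction modulo $p$. Note that $t$ has already been chosen, independently of
$N$. Take a finitely generated subring $R\subseteq k$ over which our data have
models $\pi_R\colon Z_R\to P_R$, $\tau_R$ and $N_R$, with $\pi_R$ finite and
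$N_R$ ample \cite[\S8]{EGA}, and form $t_R\colon\OO_{Z_R}\to\shw_R$ as above.
After inverting one non-zero element of $R$ we may assume the following.
\begin{enumerate}[(i)]
\item Over an open subset of $P_R$ that meets every fibre of $P_R\to\Spec R$,
the morphism $\pi_R$ is flat and $\tau_R$ is its usual trace. Indeed, both hold
near the generic point of $P_R$, and $P_R\to\Spec R$ is open.
\item The sheaves $\OO_{Z_R}$ and $\shw_R$ are flat over $R$, and the formation
of $\shw_R$ commutes with base change. This is generic flatness
\cite[6.9.1]{EGA}: for the last claim, present $\pi_{R*}\OO_{Z_R}$ by vector
bundles $\she_1\to\she_0$ and make the cokernel of $\she_0^\vee\to\she_1^\vee$
flat over $R$.
\item All cohomology modules of $\OO_{Z_R}(N_R)$ and $\shw_R(N_R)$ are free over
$R$. They then commute with base change, being computed by bounded \v Cech
complexes of flat modules.
\end{enumerate}
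For $i>0$ the map induced by $t_R$ on $H^i$ is now a matrix over $R$. Every
maximal ideal of $R$ has finite residue field, so Lemma~\ref{lem:frob} shows
that the matrix vanishes modulo each of them. In a domain of finite type over
$\ZZ$ the maximal ideals intersect in zero. Hence the matrix is zero, and
tensoring with $k$ gives \eqref{eqn:kill}.
\end{proof}

\section{Vanishing above the dimension of the augmented base locus}

We turn to the main theorem. Apart from Theorem~\ref{thm:ann}, we use three
standard facts about a projective scheme $X$ and a coherent sheaf $\shf$ on it.
\begin{enumerate}[(a)]
\item $H^i(X,\shf)=0$ for $i>\dim\Supp\shf$ \cite[III.2.7]{Har}.
\item The sheaf $\shf$ has a finite filtration with quotients of the form
$\OO_Z(M)$, where $Z\subseteq\Supp\shf$ is a subvariety and $M$ is a multiple of
a hyperplane class of $X$. This is the prime filtration of a finitely generated
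graded module \cite[I.7.4]{Har}, read on $X$.
\item The sum of an ample divisor and a nef divisor is ample (Kleiman
\cite{Kle}; see also \cite[Corollary 1.4.10]{PAG}).
\end{enumerate}

\begin{thm}\label{thm:main}
Let $L$ be a divisor and $\shf$ a coherent sheaf on a projective scheme $X$, and
put $q=\max\{0,\dim\Bplus(L)\}$. There is a positive integer $m_0(L,\shf)$ such
that
\[
 H^i(X,\shf(mL+D))=0
\]
whenever $i>q$, $m\geq m_0(L,\shf)$, and $D$ is a nef divisor on $X$.
\end{thm}

\begin{proof}
Keeping $X$ and $L$ fixed, we use induction on $n=\dim\Supp\shf$. The case
$n\leq q$ is (a). The assertion is preserved under extensions of sheaves, so by
(b) we may assume that $\shf=\OO_Z(M)$ for a subvariety $Z$ of dimension $n>q$.

Then $Z\not\subseteq\Bplus(L)$. By the definition of $\Bplus(L)$ there are an
ample divisor $H$ on $X$, an integer $\ell_0>0$, and a non-zero section $s_0$ of
$\OO_Z(\ell_0L-H)$. Take $a$ and $c$ from Theorem~\ref{thm:ann} applied to
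$H|_Z$, and set
\[
 \ell=(a+1)\ell_0\ ,\qquad s=c\cdot s_0^{a+1}\in H^0(Z,\OO_Z(\ell L-H))\ .
\]
Since $Z$ is a variety, $s$ is non-zero and gives an exact sequence
\[
 0\longrightarrow\shf(H-\ell L)\xrightarrow{\ s\ }\shf
 \longrightarrow\shq\longrightarrow0
\]
with $\dim\Supp\shq<n$. Let $m_1=m_0(L,\shq)$ be given by induction. For all
$i>q$, $m\geq m_1$ and nef $D$, the map
\begin{equation}\label{eqn:onto}
 H^i\bigl(X,\shf((m-\ell)L+D+H)\bigr)\xrightarrow{\ s\ }
 H^i\bigl(X,\shf(mL+D)\bigr)
\end{equation}
is then surjective.

Choose $j_0\geq1$ such that $M+rL+j_0H$ is ample for each of the finitely many
integers $r$ with $m_1\leq r<m_1+\ell$. We claim that
$m_0(L,\shf)=m_1+j_0\ell$ works. Let $i>q$, let $D$ be nef, and write a given
$m\geq m_1+j_0\ell$ as $m=r+j\ell$, with $r$ in the above range and $j\geq j_0$.
The divisors $D,D+H,D+2H,\dots$ are all nef, so we can apply \eqref{eqn:onto}
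$j$ times in succession. It follows that
\[
 H^i\bigl(Z,\OO_Z(M+rL+jH+D)\bigr)\xrightarrow{\ s^j\ }
 H^i\bigl(X,\shf(mL+D)\bigr)
\]
is surjective. But $M+rL+jH+D$ is ample by (c), and $s^j$ is a multiple of the
section $c$. By Theorem~\ref{thm:ann} this map is zero, and hence so is its
target.
\end{proof}

\begin{rmk}
If $L$ is ample, then $\Bplus(L)$ is empty and Theorem~\ref{thm:main} is
Fujita's vanishing theorem. In particular, the latter is obtained here in every
characteristic without resolution of singularities or Kodaira vanishing.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Birkar}
C.~Birkar, \emph{The augmented base locus of real divisors over arbitrary
fields}, arXiv:1312.0239.

\bibitem{Brown}
M.~V.~Brown, \emph{Big $q$-ample line bundles}, Compos. Math. \textbf{148}
(2012), 790--798. Numbering as in arXiv:1105.3449.

\bibitem{Chardin}
M.~Chardin, \emph{Cohomology of projective schemes: from annihilators to
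vanishing}, arXiv:math/0209338.

\bibitem{Fuj}
T.~Fujita, \emph{Vanishing theorems for semipositive line bundles}, Algebraic
geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983,
519--528.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 2
and 3, Publ. Math. IH\'ES \textbf{24} (1965) and \textbf{28} (1966).

\bibitem{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math. 52, Springer,
1977.

\bibitem{HH}
M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the
Brian\c con--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem{Kle}
S.~Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math.
\textbf{84} (1966), 293--344.

\bibitem{Kur}
A.~K\"uronya, \emph{Positivity on subvarieties and vanishing of higher
cohomology}, Ann. Inst. Fourier \textbf{63} (2013), 1717--1737. Numbering as in
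arXiv:1012.1102.

\bibitem{Lau}
C.-C.~Lau, \emph{On nef subvarieties}, arXiv:1609.07797.

\bibitem{PAG}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{MR}
V.~B.~Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology
vanishing for Schubert varieties}, Ann. of Math. \textbf{122} (1985), 27--40.

\bibitem{Totaro}
B.~Totaro, \emph{Line bundles with partially vanishing cohomology}, J. Eur.
Math. Soc. \textbf{15} (2013), 731--754.

\end{thebibliography}

\end{document}
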